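\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\P{\mathcal{P}}
\newcommand{\search}{{\sf Search}}
\newcommand{\scan}{{\sf Scan}}
\newcommand{\release}{{\sf Release}}
\newcommand{\resolve}{{\sf Resolve}}
\newcommand{\turn}{{\sf Turn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{Finding Maximum Disjoint Unbalanced Cycles\\ Through a Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with $n$ vertices, $m$ edges, and a root $r$, whose cycles are classified as balanced or unbalanced. We consider packing unbalanced cycles that pairwise meet only at $r$. For group-labeled graphs, this is the disjoint non-zero $A$-paths problem, for which Chudnovsky et al.\ (2006) gave a min-max theorem.

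We prove a min-max theorem for every biased graph, whether or not it comes from a labeling. The proof is a deterministic algorithm that spends $O(m)$ time and $O(m)$ balance tests on each augmentation. In particular, it finds a maximum family of disjoint non-zero $A$-paths, or of Pap's non-returning $A$-paths, in $O((\nu+1)m)=O(nm)$ time, where $\nu$ is the optimal value. The previous bound for arbitrary groups is $O(n^5)$, due to Chudnovsky, Cunningham, and Geelen (2008). The algorithm develops the search with symbols and blossoms that Iwata and Yokoi devised for edge-disjoint $T$-paths. Each augmentation is a single run of Edmonds' search in an auxiliary graph that is built while the search proceeds.
\end{abstract}

\section{Introduction}
Let $G$ be a graph with $n$ vertices and $m$ edges, whose oriented edges are labeled by elements of a group, and let $A$ be a set of vertices. An $A$-path joins two distinct vertices of $A$ and has no inner vertex in $A$. It is \emph{non-zero} if the product of its labels is not the identity. Chudnovsky, Geelen, Gerards, Goddyn, Lohman, and Seymour~\cite{CGGGLS} characterized the maximum number of vertex-disjoint non-zero $A$-paths. Their formula extends Mader's theorem on disjoint $\mathcal S$-paths~\cite{Mader}, and hence the theorems of Menger, Tutte--Berge, and Gallai~\cite{Gallai}. Pap~\cite{Pap07} extended it further to \emph{non-returning} $A$-paths, where the labels are permutations. These results are basic tools in the structure theory of group-labeled graphs; see \cite{GG09,MMW26}.

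The known algorithms are much slower than those for matching. Chudnovsky, Cunningham, and Geelen~\cite{CCG} found a maximum family of non-zero $A$-paths in $O(n^5)$ time, and we know of no later improvement for arbitrary groups. Pap~\cite{Pap08} gave a polynomial algorithm for non-returning paths. Tanigawa and Yamaguchi~\cite{TY16} treated non-zero paths by matroid matching. For groups with a suitable two-dimensional projective representation, Yamaguchi~\cite{Yam16} gave a reduction to linear matroid parity, which makes algorithms such as \cite{CLL14,HI26} available. For Mader's problem with $k$ terminals, Iwata and Kinoshita~\cite{IK24} obtained a deterministic $O(mnk)$ bound. Linear time per augmentation has been achieved for the half-integral relaxation by Y.~Iwata, Yamaguchi, and Yoshida~\cite{IYY18}.

Joining a new root $r$ to $A$ turns non-zero $A$-paths into unbalanced cycles through $r$. In this form, the problem makes sense in any \emph{biased graph}~\cite{Zas89}, where the balanced cycles are only required to satisfy the theta property. Wahlstr\"om~\cite{Wah17} studied the rooted covering problem in this generality and proved half-integrality of its linear programming relaxation. For the integral packing problem in biased graphs, we are not aware of a min-max theorem or a polynomial algorithm.

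In this paper, we provide both, in a model that contains biased graphs and permutation labels. The algorithm takes $O(m)$ time and $O(m)$ balance tests per augmentation. Consequently, a maximum family of non-zero or non-returning $A$-paths can be found in $O((\nu+1)m)$ time, where $\nu\le n/2$ is the optimal value. This replaces $O(n^5)$ by $O(nm)$, which is the cost of Edmonds' matching algorithm in the implementation of Gabow and Tarjan~\cite{GT85}. Special cases that reduce to matching or linear matroid parity may admit faster algorithms, and we make no claim about those.

Our starting point is the algorithm of S.~Iwata and Yokoi~\cite{IY} for edge-disjoint $T$-paths. They label the two sides of each path edge with the terminals on those sides, and they look for a walk whose consecutive symbols differ. Their key observation is that the search needs only a first symbol at each vertex, together with a second one when a blossom supplies it. We retain this principle and their way of reading an optimality certificate from a failed search. They guarantee a successful augmentation by making the walk \emph{short}. We instead record the first symbols in a tree, and we allow only augmentations that respect this tree. We also use Gallai's idea of doubling vertices to obtain a matching problem~\cite{Gallai} and the blossom search of Edmonds~\cite{Edmonds}. The form of our certificate is that of \cite{CGGGLS,Pap07}.

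\smallskip
Section~\ref{sec:minmax} defines the model and states the results, and Section~\ref{sec:motivation} explains the design of the algorithm. Section~\ref{sec:augmentation} introduces the auxiliary graph and shows how its augmenting paths enlarge a packing. Section~\ref{sec:search} describes the search and proves that its failure certifies optimality. The running time is analyzed in Section~\ref{sec:implementation}.

\section{The Min-Max Theorem}\label{sec:minmax}
Let $G=(V,E)$ be a connected loopless multigraph with a root $r$. We assume that no parallel edges are incident to $r$; in the examples below, this can be arranged by subdividing edges. The neighbors of $r$ are called \emph{terminals}, and $\delta(r)$ is the set of edges at $r$.

A subgraph is \emph{rooted} if it is connected and contains $r$. We are given a class of rooted subgraphs, called \emph{balanced}, with the following properties.
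\begin{itemize}
\setlength{\itemsep}{0mm}
\item[(B1)] Every rooted tree is balanced.
\item[(B2)] Every rooted subgraph of a balanced subgraph is balanced.
\item[(B3)] If two balanced subgraphs have a connected intersection, then their union is balanced.
\end{itemize}
A \emph{petal} is a cycle through $r$ that is not balanced. A \emph{packing} is a family of petals any two of which share only $r$. We denote the maximum size of a packing by $\nu$.

Let $H$ be a rooted tree. An edge $e$ with both ends in $H$ is \emph{balanced for $H$} if $H+e$ is balanced. This includes the edges of $H$. Deciding this for given $H$ and $e$ is a \emph{balance test}. Let $\overline H$ be the graph on $V(H)$ formed by all edges balanced for $H$.

\begin{lemma}\label{lem:closure}
The graph $\overline H$ is balanced. Whether $e$ is balanced for $H$ depends only on $e$ and the paths of $H$ from $r$ to its ends.
\end{lemma}
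\begin{proof}
The first statement follows from (B1) and repeated use of (B3). Let $J$ be the union of the two paths. Then $J+e\subseteq H+e=H\cup(J+e)$, and $H\cap(J+e)$ is connected. By (B1)--(B3), $H+e$ is balanced if and only if $J+e$ is.
\end{proof}

\paragraph{Permutation labels.}
Suppose that each terminal has a prescribed value in a set $\Omega$ and that each edge of $G-r$ is oriented and labeled by a permutation of $\Omega$. Call a rooted subgraph $J$ balanced if values can be assigned to $V(J)\setminus\{r\}$ so that each terminal $a$ with $ra\in E(J)$ has its prescribed value and each edge of $J-r$ maps the value of its tail to that of its head. Such an assignment is unique, which gives (B3); the other two properties are clear.

For a petal $P$, the path $P-r$ does not carry the value of one end to that of the other. It therefore contains a subpath with the same property that joins two terminals and has no inner terminal. Thus $\nu$ is the maximum number of disjoint non-returning $A$-paths, where $A$ is the set of terminals. Non-zero $A$-paths arise when a group acts on itself and all prescribed values are the identity. Mader's $\mathcal S$-paths arise when all permutations are trivial and the values name the classes of terminals.

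\paragraph{Biased graphs.}
In a biased graph, some cycles are declared balanced so that no theta subgraph contains exactly two balanced cycles. Call a rooted subgraph balanced if all its cycles are. Then (B1) and (B2) are clear.

For (B3), recall that a connected subgraph is balanced if all fundamental cycles of some spanning tree are balanced~\cite{Zas89}. Indeed, otherwise take an unbalanced cycle $C$ with the fewest non-tree edges. It has at least two, so its tree edges and vertices form at least two components. A shortest tree path between distinct components forms a theta with $C$. The other two cycles of this theta have fewer non-tree edges and so are balanced, a contradiction. Now extend a spanning tree of the intersection in (B3) to spanning trees of both subgraphs. Their union is a spanning tree with balanced fundamental cycles, which proves (B3). The same fact shows that a balance test is one query about a cycle.

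Biased graphs are not covered by permutation labels. Take a path $a,u,v,w,b$, double its four edges, and join $r$ to $a$ and $b$. The cycles through $r$ correspond to $\{0,1\}^4$. Declare only $0000$, $1100$, and $0011$ balanced. No theta contains two of them, so this is a biased graph. Under any permutation labeling in which these three cycles are balanced, comparing the values at $v$ shows that $1111$ is balanced as well.

\medskip
A \emph{certificate} is a pair $(X,F)$ such that $X\subseteq V\setminus\{r\}$, $\delta(r)\subseteq F\subseteq E$, and $F$ is contained in a balanced subgraph. Let $V(F)$ be the set of ends of edges in $F$, and put
\[
\kappa(X,F)=|X|+\sum_{K}\left\lfloor \frac{|K\cap V(F)|}{2}\right\rfloor ,
\]
where $K$ ranges over the vertex sets of the components of $G-r-X-F$.

\begin{lemma}\label{lem:weak}
Every certificate satisfies $\nu\le\kappa(X,F)$.
\end{lemma}
\begin{proof}
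At most $|X|$ petals of a packing meet $X$. Any other petal has an edge outside $F$ by (B2). A maximal subpath of such edges avoids $r$, lies in one component $K$, and has two distinct ends in $V(F)$. Different petals give disjoint pairs of ends.
\end{proof}

Our main results state that this bound is attained and can be reached quickly.

\begin{theorem}\label{thm:minmax}
The maximum size of a packing equals the minimum of $\kappa(X,F)$ over all certificates.
\end{theorem}

\begin{theorem}\label{thm:algorithm}
A maximum packing and a minimum certificate can be found deterministically in $O((\nu+1)m)$ time with $O((\nu+1)m)$ balance tests.
\end{theorem}

\section{Motivation of the Algorithm Design}\label{sec:motivation}
Think of a path from $r$ to $v$ as delivering a \emph{symbol} to $v$. With permutation labels, the symbol is a value in $\Omega$, and two paths that meet with different symbols form a petal. A vertex on a petal receives two different symbols, one from each side. This is the analog of the labeling in~\cite{IY}.

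The difficulty with this labeling is that an augmentation reconnects pieces of the current petals. A piece may then carry a symbol other than the one written on it, and a new cycle may turn out to be balanced. In a biased graph, moreover, symbols have no names, and we can only compare paths.

We therefore fix one symbol at each vertex by choosing a rooted tree $H$. A cycle through $r$ with exactly one edge outside $\overline H$ is always a petal. Such a cycle consists of two paths in $\overline H$ that leave $r$ and meet head-on. Families of these cycles correspond to matchings in a graph where each vertex has an \emph{entry} and an \emph{exit}. The second symbol of a vertex need not be stored, since it is used only to meet a path that carries the first symbol. That possibility is recorded by the entry becoming even in Edmonds' search.

A fixed tree may miss every augmentation, so we grow $H$ during the search. Vertices outside the packing take the first symbol that reaches them. For a vertex $w$ on a petal, three things can happen.
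\begin{itemize}
\setlength{\itemsep}{0mm}
\item The search arrives with the symbol of one side. It can then take over from that side, and we give $w$ that symbol.
\item A blossom later frees $w$ with the symbol of the other side. Nothing has yet been attached to $H$ through $w$, so we can change its symbol. We call this \emph{turning} $w$.
\item The search first arrives with a third symbol, which can be paired with either side. We postpone the choice by a small gadget, called a \emph{fork}.
\end{itemize}
None of these operations restarts the search, which is why an augmentation takes linear time.

\section{Augmentation}\label{sec:augmentation}
Let $\P$ be a packing in which each petal contains only two terminals. The empty packing has this property, and our augmentations preserve it. A vertex other than $r$ is \emph{free} if it lies on no member of $\P$. In this section and the next, an edge is a \emph{petal edge} if it belongs to a member of $\P$.

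\subsection{Configurations}
A \emph{configuration} consists of a rooted tree $H\supseteq\delta(r)$, an auxiliary graph $N$, and a matching $M$ in $N$, as described below. The vertices of $N$ are called \emph{nodes}.

Each terminal has one node, and each other vertex of $G-r$ has two. The matching $M$ joins the two nodes of each free non-terminal vertex. For each petal edge not incident to $r$, it also joins a node of one end to a node of the other. Any further nodes come in pairs matched by $M$. Thus the exposed nodes are exactly those of the free terminals.

The vertices of $H-r$ are \emph{attached}, each \emph{by} the first edge of its path to $r$. An attached vertex $v$ has a node called its \emph{exit} $v^+$ and, unless it is a terminal, a node called its \emph{entry} $v^-$. Except for the forks defined below, these are just its original nodes. The \emph{links} of an edge $vw$ between attached vertices are
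\[
\begin{cases}
v^+w^- \text{ and } w^+v^- & \text{if $vw$ is balanced for $H$},\\
v^+w^+ & \text{otherwise},
\end{cases}
\]
where a link to a nonexistent entry is omitted. We require the following conditions.

\begin{itemize}
\item[(C1)] For each $P\in\P$, the path $P-r$ is divided into a \emph{left part}, a \emph{middle}, and a \emph{right part}. Each part contains one terminal. Every other vertex of a part is attached by the petal edge toward that terminal, and its node on this edge is its entry. The middle is empty, or a run of unattached vertices with no additional nodes, or a single fork. The vertex of a part farthest from its terminal is called \emph{innermost}.

\item[(C2)] A \emph{fork} $w$, with original nodes $p$ and $q$, has two more nodes $y$ and $z$ with $yz\in M$. It has a \emph{handle}, which is an edge $vw$ with $v$ attached, and $N$ contains $v^+y$, $zp$, and $zq$. The fork is \emph{closed} if it is unattached. It is \emph{open} if it is attached by its handle, and then $w^-=y$ and $w^+=p$. In either case, both petal edges at $w$ are unbalanced for the tree in which $w$ is attached by its handle.

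\item[(C3)] Every other edge of $N$ outside $M$ is a link, or joins the entry and exit of a vertex that is not a fork. A link may be represented by a path of length three whose middle edge is in $M$ and whose inner nodes have no other neighbors.
\end{itemize}

An $M$-augmenting path in $N$ is \emph{regular} if, for every open fork, it contains $zq$ whenever it contains a link at $p$ that is not in $M$.

\subsection{Validity of Augmentation}
\begin{theorem}\label{thm:augment}
Given a configuration and a regular augmenting path $Q$, one can construct a packing of size $|\P|+1$ in which each petal contains only two terminals. The time required is linear in the size of $G$ and $N$.
\end{theorem}
\begin{proof}
For the analysis, add every run of unattached vertices in a middle to the left part, attaching it along the petal. Attach every closed fork by its handle, with entry $y$ and exit $p$. By Lemma~\ref{lem:closure}, existing links remain links.

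Consider a petal edge that is incident to neither $r$ nor a fork. If it lies within a part, it is a tree edge, and $M$ represents it by an exit--entry link. If it joins the two parts, then adding it to $H$ completes the petal, so it is unbalanced by (B2). In that case, $M$ represents it by an exit--exit link. A petal edge at a fork is unbalanced and joins $p$ or $q$ to an exit.

Let $M'=M\triangle Q$. It covers $2|\P|+2$ terminal nodes and all other nodes. Call an edge of $M'$ \emph{external} if it represents an edge of $G$, counting a subdivided link as one edge. A non-terminal vertex other than a fork is incident to zero or two external edges. A fork is incident to exactly two, since $z$ is matched to one of $y,p,q$. Hence the external edges form $|\P|+1$ disjoint paths between terminals, with no inner terminals, together with closed walks that we discard. Let $C$ be the cycle obtained from one of these paths by adding $r$. We show that $C$ is a petal.

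At a fork on $C$, the external edges use $\{y,p\}$, $\{y,q\}$, or $\{p,q\}$. In the first two cases, regard $p$ or $q$, respectively, as the exit. In the last case, $zq\notin M'$, so regularity shows that $p$ is matched along its original petal edge. So is $q$, which has no other external edge. We then call the fork \emph{intact}.

Suppose first that $C$ has no intact fork. Follow $C-r$ from one terminal. We leave each vertex by its exit until we traverse an unbalanced edge. This must happen, because the other terminal has no entry. From then on, we arrive at exits and leave by entries, so all remaining edges are balanced. Thus $C$ has exactly one edge $e$ outside $\overline H$. If $C$ were balanced, then (B3) and Lemma~\ref{lem:closure} would make $\overline H\cup C$ balanced. By (B2), so would be $H+e$, a contradiction.

Suppose next that $C$ contains an intact fork $w$, lying on $P\in\P$. Follow $C$ from $w$ in either direction. We arrive at an exit and leave by an entry, and this pattern continues up to a terminal. No other intact fork is met, since its external edges lead only to exits. Hence $C-w\subseteq\overline H$. Let $D$ be the component of $\overline H-w$ containing $r$. It contains $C-w$ and, by (C1), also $P-w$. If $C$ were balanced, then $D\cup C$ would be balanced by (B3). But $C$ and $P$ have the same edges at $w$, so $P\subseteq D\cup C$, contradicting (B2).
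\end{proof}

\section{Search for a Regular Augmenting Path}\label{sec:search}
We first recall Edmonds' search~\cite{Edmonds}; see also \cite[Chapter~9]{Tarjan}. It maintains an alternating forest rooted at the exposed nodes. Each node is even, odd, or unlabeled, and the even nodes are partitioned into blossoms, possibly singletons. A step examines an edge with an even end.
\begin{itemize}
\setlength{\itemsep}{0mm}
\item If the other end is unlabeled, a \emph{grow step} adds it to the forest as an odd node and its mate as an even node.
\item If the other end is even, in a different blossom of the same tree, a \emph{shrink step} merges the resulting odd cycle into a blossom.
\item If the other end is even and in another tree, an augmenting path is returned.
\end{itemize}
We use the following standard facts.
\begin{itemize}
\setlength{\itemsep}{0mm}
\item[(E1)] Even nodes remain even, and the mate of an odd node is even. All nodes of a blossom except its \emph{base} are matched within the blossom. The base is exposed or matched to an odd node.
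\item[(E2)] When no step applies, every edge with an even end has its other end odd or in the same blossom.
\item[(E3)] The returned path is obtained by expanding blossoms. If it meets a blossom formed at any time, it does so in a single subpath starting at the base. This subpath follows the even-length side of the defining cycle and uses only edges of that cycle and of the cycles defining smaller blossoms inside it.
\end{itemize}
The search remains valid if we add edges or matched pairs of nodes, or delete an edge at an odd node that belongs to neither $M$ nor the forest. We may also replace the forest edge entering an odd node by another edge from the same blossom. This does not change the forest obtained by contracting the blossoms.

\subsection{Algorithm Description}
An attached vertex is \emph{active} if its exit is even, and \emph{passive} otherwise. The algorithm uses four procedures.

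The first is called immediately whenever a grow step makes a node of a petal vertex odd and its mate belongs to an unattached vertex.

\paragraph{Procedure $\release$.}
Let $u_1,\dots,u_k$ be the maximal run of unattached vertices along the petal that starts with the vertex of this mate and proceeds away from the new odd node. Let $t$ be the next vertex. Attach $u_k,\dots,u_1$ along the petal to the part containing $t$, naming their nodes as in (C1). For $i=1,\dots,k$, add the edge $u_i^+u_i^-$ and perform the grow step along it, without calling $\release$ again. This makes $u_1,\dots,u_k$ and $t$ active.

\paragraph{Procedure $\scan(v,e)$.}
Here $v$ is active and $e=vw$ with $w\ne r$.
\begin{description}
\item[Case (i): $w$ is attached.] Add the links of $e$.
\item[Case (ii): $w$ is a closed fork.] Do nothing.
\item[Case (iii): $w$ is free and unattached.] Attach $w$ by $e$, naming its nodes arbitrarily. Add the links of $e$ and perform the grow step along $v^+w^-$.
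\item[Case (iv): $w$ lies in a run of unattached petal vertices.] Let $\lambda$ and $\rho$ be the subpaths of the petal from the left and right innermost vertices to $w$.
\begin{itemize}
\item If $e$ is balanced for the tree $H+\lambda$, join $v^+$ to the left node of $w$ and perform the grow step along this edge. This may call $\release$. Then attach $w$ to the left part, and add $w^+w^-$ and the remaining link of $e$, if any.
\item Otherwise, if $e$ is balanced for $H+\rho$, do the same on the right.
\item Otherwise, make $w$ a closed fork with handle $e$. Perform the grow steps along $v^+y$, $zp$, and $zq$. The last two may call $\release$.
\end{itemize}
\end{description}

The next procedure is called immediately after a shrink step makes $p$ or $q$ even at a closed fork $w$. By symmetry, assume that $p$ is even.

\paragraph{Procedure $\resolve(w)$.}
If $q$ is also even, open the fork. Otherwise, $w$ ceases to be a fork and joins the part on the side of $q$, with $w^-=q$ and $w^+=p$. Add the edge $pq$, make it the forest edge entering $q$, and delete $zq$. The path $v^+,y,z,p$ remains as the link of the former handle.

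\medskip
The last procedure applies to an attached vertex $w$ with even entry and odd exit. We shall see that $w$ is an innermost vertex of a petal with empty middle.

\paragraph{Procedure $\turn(w)$.}
Let $f$ be the forest edge entering the exit of $w$, and let $x$ be its even end.
\begin{enumerate}
\setlength{\itemsep}{0mm}
\item Move $w$ to the other part: attach it by its other petal edge and exchange the names of its nodes. Now $w^+$ is even, and $f$ enters the odd node $w^-$. Delete all edges at $w^-$ except its matching edge, $f$, and $w^+w^-$.
\item If $f$ is the edge $w^+w^-$, or is a link for the new tree, stop.
\item If $x$ and $w^+$ lie in different blossoms, add the edge $xw^+$ and apply the step of Edmonds' search to it. If this yields an augmenting path, delete $f$ and return the path.
\item Make $w^+w^-$ the forest edge entering $w^-$, and delete $f$.
\end{enumerate}

\paragraph{Algorithm $\search$.}
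Start with $H=\delta(r)$ and with $N$ having only the edges of $M$. The parts of each petal are its two terminals. Repeatedly perform the first applicable action below.
\begin{enumerate}
\setlength{\itemsep}{0mm}
\item Perform a step of Edmonds' search, followed by $\release$ or $\resolve$ where required. If it yields an augmenting path, return the path.
\item Apply $\turn$ to an attached vertex with even entry and odd exit.
\item Call $\scan(v,e)$ for an active vertex $v$ and an edge $e\notin\delta(r)$ at $v$ that has not yet been scanned from $v$.
\item Stop and report that $\P$ is maximum.
\end{enumerate}

\subsection{Invariants and Regularity}
\begin{lemma}\label{lem:invariants}
The procedures are well defined, and $(H,N,M)$ is a configuration after every action. Moreover, the following hold between actions.
\begin{itemize}
\setlength{\itemsep}{0mm}
\item[\rm(I1)] Both petal neighbors of a fork are active. If a middle is a run of unattached vertices, the matching edges incident to their nodes have unlabeled ends.
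\item[\rm(I2)] Every passive vertex is an innermost vertex of a petal and a leaf of $H$. If it is not a terminal, its entry is labeled, and it was labeled while its exit was still unlabeled.
\item[\rm(I3)] At a closed fork, $y,p,q$ are odd, and $p,q$ are children of $z$.
\item[\rm(I4)] The other end of every handle is active. Every link outside $M$ at a passive vertex has its other end at an active vertex.
\item[\rm(I5)] Every attached vertex other than a terminal or a fork has the edge $w^+w^-$ in $N$.
\end{itemize}
\end{lemma}
\begin{proof}
All statements hold initially. An active vertex remains active and is never reattached. We shall see that only passive leaves are reattached, so the tree path to an active vertex never changes. By Lemma~\ref{lem:closure}, edges between active vertices keep their links, and the condition on petal edges in (C2) persists.

\medskip
{\bf Grow steps and $\scan$.}
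The nodes of an unattached vertex other than a fork have no edges outside $M$. All entries are labeled. A grow step in Action~1 can therefore only make the exit of a passive vertex odd. If the middle of its petal is nonempty, $\release$ moves the whole middle to the opposite part. The grow steps in $\release$ are possible by (I1). In either case, the opposite innermost vertex becomes active.

Cases (i)--(iii) of $\scan$ plainly preserve the statements. In the first alternative of Case~(iv), all vertices on the left of $w$ become active. The vertex $w$ becomes a passive leaf with odd entry and unlabeled exit. The tree now contains $\lambda$, so $e$ is balanced and the added edges are its links. The second alternative is symmetric. In the third, both sides become active, and the two failed tests give (C2). Conditions (I1)--(I5) follow in each case.

\medskip
{\bf Shrink steps and $\resolve$.}
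At a closed fork, $z$ is a singleton blossom whose only neighbors are $y,p,q$. A shrink step cannot include $y$ or $z$ without including $p$ or $q$. Thus (I3) holds until the fork is resolved.

If both $p$ and $q$ become even, opening the fork preserves the statements. If only $p$ does, its parent $z$ lies in the same blossom, so the forest edge entering $q$ may be replaced. By (C2), the former handle is unbalanced once $w$ is attached by a petal edge. Hence $v^+,y,z,p$ is a link. In both cases, $w$ becomes active.

\medskip
{\bf $\turn$.}
The vertex $w$ is passive, so it is innermost and a leaf. Its exit is odd, so (I1) shows that the middle is empty. The mate of its exit is even, which means that the opposite innermost vertex is active. Thus Step~1 preserves (C1) and makes $w$ active.

Let $e_1$ and $e_2$ be the petal edges by which $w$ is attached before and after the turn, and let $H_0=H-w$. Suppose that an edge $e$ at $w$ is balanced for both trees. The balanced graphs $H_0+e_1+e$ and $H_0+e_2+e$ have a connected intersection, and their union contains the petal. This contradicts (B2) and (B3). Hence every edge at $w$ that was balanced becomes unbalanced. In particular, the links at the old entry are correct links at the new exit.

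It remains to deal with $f$ when the procedure does not stop at Step~2. Then $f$ was a link of an edge $e=vw$, and $v$ is active by (I4). There are two cases.

Suppose that $x=v^-$. Then $e$ was balanced, and its other link joins $v^+$ to the old entry of $w$. No step of Edmonds' search applied when $\turn$ was called, so these two even nodes lie in one blossom. The even node $v^-$ lies in it too. This follows from (I5) and (E2) if $v$ is not a fork. If $v$ is a fork, it follows from (E1), because $v^-$ is matched to the node $z$, which lies in the blossom of $v^+$. Thus Step~3 is skipped, and Step~4 is allowed.

Suppose that $x=v^+$. Since $f$ is not a link for the new tree, $e$ is still unbalanced, and $xw^+$ is its link. The odd node $w^-$ is not an ancestor of $x$, which is its parent. By (I2), it was labeled later than the node now called $w^+$. Replacements of forest edges do not alter the contracted forest, so $w^-$ is not an ancestor of the blossom of $w^+$ either. Consequently, the augmenting path or the new blossom in Step~3 avoids $w^-$. In the former case, $f$ may be deleted. In the latter, $x$ and $w^+$ now lie in one blossom and $w^-$ is still odd, so Step~4 is allowed. In every case, (C3) is restored.
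\end{proof}

\begin{lemma}\label{lem:regular}
Any augmenting path returned by $\search$ is regular.
\end{lemma}
\begin{proof}
Consider an open fork and the blossom $B$ whose formation opened it. By (I3), $p$ and $q$ were odd children of the singleton blossom $z$. They lie on different branches of the cycle defining $B$. This cycle therefore has the form $z,p,\dots,q,z$, with base $z$.

Every link at $p$ outside $M$ was added after $B$ was formed. If the returned path uses such a link, then by (E3) its subpath in $B$ runs from $z$ to $p$. The even-length side of the cycle between these nodes begins with $zq$.
\end{proof}

\subsection{Optimality}
\begin{theorem}\label{thm:optimal}
If $\search$ stops without returning a path, then there is a certificate $(X,F)$ with $\kappa(X,F)\le|\P|$.
\end{theorem}
\begin{proof}
Consider the final configuration, and define the following sets.
\begin{itemize}
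\setlength{\itemsep}{0mm}
\item $X$ consists of the closed forks and the passive vertices with odd exit.
\item $Y$ consists of the passive vertices with unlabeled exit.
\item $K_0$ consists of $Y$ and the unattached vertices other than forks.
\item For each final blossom $B$, $K_B$ consists of the active vertices whose exit lies in $B$.
\item $S$ consists of the active vertices that have no even entry.
\end{itemize}
The sets $X$, $K_0$, and the $K_B$ partition $V\setminus\{r\}$. Let $F$ consist of $\delta(r)$ and all edges joining two different sets among $K_0$ and the $K_B$.

\begin{claim}\label{clm:double}
If an attached vertex $v$ has an even entry, then $v$ is active, and $v^-$ and $v^+$ lie in the same blossom.
\end{claim}
\begin{proof}
Suppose that $v$ is not a fork. Then $v^+$ is labeled by (I5) and (E2), and it is not odd because $\turn$ does not apply. The claim follows from (E2). For an open fork, the entry $y$ and its mate $z$ are both even. They lie in one blossom by (E1), and this blossom contains $p$.
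\end{proof}

\begin{claim}\label{clm:edges}
Every edge in $F\setminus\delta(r)$ is balanced for $H$ and has both ends in $S\cup Y$.
\end{claim}
\begin{proof}
Let $e=vw$ be such an edge, with $v$ active. Since $e$ was scanned from $v$ and $w\notin X$, the vertex $w$ is attached.

The links of $e$ are present in $N$. Indeed, if both ends are active, they were added by the later of the two scans. If $w$ is passive, it has never been turned, so the links added by the scan from $v$ are still present.

The node $w^+$ is neither odd nor in the blossom of $v^+$. By (E2), $v^+w^+$ is not a link, and so $e$ is balanced. If $v$ had an even entry, the link $v^-w^+$ would contradict (E2) and Claim~\ref{clm:double}. Hence $v\in S$. By symmetry, $w\in S$ if $w$ is active. Otherwise, $w\in Y$.
\end{proof}

Thus $F\subseteq E(\overline H)$, and $(X,F)$ is a certificate. Every terminal outside $X$ belongs to $S\cup Y$. Each component of $G-r-X-F$ is contained in $K_0$ or in some $K_B$. Since $\lfloor a/2\rfloor+\lfloor b/2\rfloor\le\lfloor(a+b)/2\rfloor$, we obtain
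\begin{equation}\label{eq:kappa}
\kappa(X,F)\le |X|+\frac{|Y|}{2}+\sum_B\left\lfloor\frac{|K_B\cap S|}{2}\right\rfloor .
\end{equation}

By (C1), (I1), (I2), and (E1), every member of $\P$ has exactly one of the following types.
\begin{itemize}
\item[(a)] The exits of both innermost vertices are unlabeled. The petal contains two vertices of $Y$ and none of $X$.
\item[(b)] The middle is a closed fork, or it is empty and one innermost vertex has an odd exit. The petal contains one vertex of $X$ and none of $Y$.
\item[(c)] The middle is an open fork, or it is empty and both innermost exits are even. These exits and their mates lie in one blossom $B$, and we say that the petal \emph{belongs to $B$}.
\end{itemize}
All vertices of $X\cup Y$ lie on petals. There are therefore $|Y|/2$ petals of type (a) and $|X|$ of type (b). Let $c_B$ be the number of petals belonging to $B$.

\begin{claim}\label{clm:count}
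We have $|K_B\cap S|\le 2c_B+1$.
\end{claim}
\begin{proof}
We assign a node of $B$ to each $s\in K_B\cap S$. If $s$ is free, assign $s^+$, which is exposed or matched to the odd node $s^-$. If $s$ is an open fork, assign its node $z$, which is matched to the odd node $s^-$. In both cases, the assigned node is the base of $B$.

Otherwise, $s$ lies in a part of a petal. Start with $x=s^+$. While the mate of $x$ lies in $B$ and is the entry of a vertex $t$ in the same part, replace $x$ by $t^+$. This node lies in $B$ by Claim~\ref{clm:double}. Assign the final $x$ to $s$. If its mate is outside $B$, then $x$ is the base. If its mate is in $B$, then $x$ is the exit of an innermost vertex, and the petal belongs to $B$.

The vertices $t$ encountered here are not in $S$, so different vertices $s$ receive different nodes. The possible nodes are the base and two exits for each petal belonging to $B$.
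\end{proof}

By Claim~\ref{clm:count}, the right-hand side of \eqref{eq:kappa} is at most $|X|+|Y|/2+\sum_B c_B=|\P|$.
\end{proof}

\section{Efficient Implementation}\label{sec:implementation}
We now bound the cost of one call of $\search$.

\paragraph{The procedures.}
Each edge is scanned at most once from each end. A scan makes at most two balance tests and adds $O(1)$ nodes and edges, apart from calls of $\release$. Those calls take $O(n)$ time in total, since each of their iterations attaches a new vertex.

A vertex becomes a fork at most once. It is turned at most once, because it is active afterward. A turn makes at most one balance test, and its deletions are charged to the edges deleted. Thus $O(m)$ nodes and edges are ever added to $N$, and $O(m)$ tests are made.

Newly active vertices are placed in a queue for scanning. A vertex is placed in a second queue when its entry becomes even, and the condition for $\turn$ is checked when it is removed in Action~2. Its exit is labeled by then, so one check suffices.

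\paragraph{The blossom search.}
We use the implementation of Gabow and Tarjan~\cite{GT85}, which examines each edge $O(1)$ times and maintains blossoms by incremental tree set union in linear total time on a RAM. A new edge with an even end is simply added to the list of edges to be examined.

When a forest edge is replaced, we change the edge stored for path expansion but keep the original parent in the set-union tree. The old and new parents lie in the same blossom, so all later unions are unaffected. Shrink steps list the odd nodes that become even, which reveals the forks to be resolved. Expanding an augmenting path takes $O(m)$ time, as does constructing $(X,F)$ at termination.

\begin{proof}[Proof of Theorems~\ref{thm:minmax} and~\ref{thm:algorithm}]
Start with $\P=\emptyset$ and call $\search$ repeatedly. A returned path increases $|\P|$ by one, by Lemmas~\ref{lem:invariants} and~\ref{lem:regular} and Theorem~\ref{thm:augment}. When no path is returned, Theorem~\ref{thm:optimal} and Lemma~\ref{lem:weak} give
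\[
|\P|\le\nu\le\kappa(X,F)\le|\P|.
\]
There are $\nu+1$ calls, each taking $O(m)$ time and $O(m)$ balance tests, including the augmentation.
\end{proof}

For permutation labels, store the value that $H$ delivers to each attached vertex. Before each search, also compute the two values delivered to each petal vertex along its petal. Every test made by $\scan$ or $\turn$ then amounts to applying one label or its inverse to a stored value and comparing two values. For a biased graph, a test is a query about one cycle, which can be listed in $O(n)$ time. This yields the following bounds.

\begin{corollary}
Suppose that applying a label or its inverse and comparing two values take constant time. Then a maximum family of vertex-disjoint non-returning $A$-paths can be found in $O((\nu+1)m)$ time. In particular, this holds for non-zero $A$-paths over any group with constant-time operations and for Mader's $\mathcal S$-paths.
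\end{corollary}

\begin{corollary}
In a biased graph given by a membership oracle for balanced cycles, a maximum packing can be found with $O((\nu+1)m)$ oracle calls and $O((\nu+1)mn)$ additional time. Within the same bounds, one can find a set of at most $2\nu$ vertices other than $r$ that meets every unbalanced cycle through $r$.
\end{corollary}
\begin{proof}
For the second statement, take a minimum certificate. Choose $X$ and all but one vertex from each nonempty set $K\cap V(F)$. These are at most $2\kappa(X,F)=2\nu$ vertices, and they meet every petal by the proof of Lemma~\ref{lem:weak}.
\end{proof}

\end{document}
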